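\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\H{\mathcal H}
\def\B{\mathcal B}
\def\V{\mathcal V}
\def\P{\mathcal P}
\def\ve{\varepsilon}
\def\vf{\varphi}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}

\title[Discretizations and exponential growth]
{Discretizations of diffusions and harmonic functions of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For diffusion operators of bounded geometry in dimension $m$, in particular on cocompact coverings, and for any $\alpha>0$, we construct discretizations which preserve the harmonic functions of growth at most $e^{\alpha r}$. They use $O(1+\alpha^{m-1})$ points per unit ball, and we give examples with matching lower bounds.
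\end{abstract}

\maketitle

\section{Introduction}

A harmonic function which does not grow too fast is determined by its values on a suitable discrete set, and these values are characterized by a discrete mean value property. We ask for which rates of growth such a description is possible and how large the set has to be.

Let $M$ be a non-compact connected manifold of dimension $m\ge2$ and $L$ an elliptic diffusion operator on $M$. In the associated Riemannian metric, $L=\Delta+Y$, where $\Delta=\operatorname{div}\grad$ and $Y$ is a smooth vector field. No symmetry of $L$ is assumed. We say that $(M,L)$ has \emph{bounded geometry} if the metric is complete with positive injectivity radius and if the curvature tensor, $Y$, and each of their covariant derivatives are bounded. A subset $X_0\subseteq M$ is a \emph{net} if the distances between its points have a positive lower bound and $d(\cdot,X_0)$ is bounded. The main example is a \emph{cocompact covering}: $p\colon M\to M_0$ is an orbifold covering of a closed orbifold, $L$ is lifted from $M_0$, and $X_0$ is a fiber of $p$.

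Following Ballmann and Polymerakis \cite{BP2}, we call a non-decreasing function $a\colon[0,\infty)\to[1,\infty)$ a \emph{growth function} if
\begin{align}\label{submul}
 a(r+s)\le C_a\,a(r)a(s)\quad\text{for all $r,s\ge0$.}
\end{align}
We say that $a$ has \emph{rate at most $\alpha$} if $a(r)e^{-\alpha r}$ is bounded. Every growth function has rate at most $\ln(C_aa(1))$. The \emph{subexponential} ones have rate at most $\alpha$ for all $\alpha>0$. A function $f$ on a subset of $M$ is \emph{$a$-bounded} if $f(x)/a(|x|)$ is bounded, where $|x|$ is the distance to a fixed origin. We write $\H_a(M,L)$ for the space of $a$-bounded solutions of $Lf=0$.

Let $X\subseteq M$ be locally finite and $\mu=(\mu_y)_{y\in M}$ a family of probability measures on $X$ with
\begin{align*}
 \|\mu\|_\alpha=\sup_{y\in M}\sum_{x\in X}\mu_y(x)e^{\alpha d(x,y)}<\infty.
\end{align*}
A function $h$ on $X$ is \emph{$\mu$-harmonic} if $\mu_x(h)=h(x)$ for all $x\in X$. For $a$ of rate at most $\alpha$, the $a$-bounded $\mu$-harmonic functions form a space $\H_a(X,\mu)$. We call $(X,\mu)$ an \emph{$\alpha$-discretization} if, for every growth function $a$ of rate at most $\alpha$, restriction to $X$ is an isomorphism
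\begin{align}\label{iso}
 \H_a(M,L)\to\H_a(X,\mu)
\end{align}
whose inverse sends $h$ to the function $y\mapsto\mu_y(h)$.

\subsection{Main results}
The classical families $\mu$ are the LS-measures of Lyons and Sullivan \cite{LS}, which go back to Furstenberg \cite{Fu} and were refined in \cite{BL,BP1}. For them and for $a=1$, the isomorphism \eqref{iso} is due to Kaimanovich \cite[Theorem 1]{Ka} and Ballmann--Ledrappier \cite[Theorem 1.11]{BL}. Derimay \cite{De} recently proved an analog for bounded harmonic functions on locally compact groups and their lattices.

For unbounded functions, the strongest result we know of is that of Ballmann and Polymerakis \cite[Theorem A]{BP2}: if $X$ is a fiber of a cocompact covering, $L$ is symmetric, and $a$ is subexponential, then \eqref{iso} is an isomorphism for suitable LS-measures. Their proof also covers sufficiently small positive rates \cite[Section 4]{BP2}. For large rates, a single fiber need not suffice.

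\begin{exa}\label{exaflat}
The harmonic function $e^{\pi x_2}\sin\pi x_1$ on $\R^m$ vanishes on $\Z^m$. On the other hand, rescaling the result of \cite{BP2} gives $\alpha$-discretizations of $\R^m$ on the lattices $(c/\alpha)\Z^m$. Their density is of order $\alpha^m$.
\end{exa}

Our first result covers all growth functions and needs neither a covering nor symmetry. The density it requires is of lower order than in Example \ref{exaflat}.

\begin{theo}\label{thmA}
Let $(M,L)$ have bounded geometry and $X_0\subseteq M$ be a net. Then there is a constant $C$ such that, for every $\alpha>0$, there is an $\alpha$-discretization $(X,\mu)$ with $X\supseteq X_0$ and
\begin{align*}
 \|\mu\|_\alpha\le e^{C\alpha},\qquad
 |(X\setminus X_0)\cap B(y,1)|\le C\alpha^{m-1}\quad\text{for all $y\in M$.}
\end{align*}
\end{theo}

For small $\alpha$, the last inequality forces $X=X_0$. Hence \eqref{iso} is an isomorphism on any net, for one family $\mu$ and all subexponential $a$. For large $\alpha$, our measures are not LS-measures. Their construction is nevertheless compatible with coverings.

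\begin{theo}\label{thmB}
Let $X_0$ be a fiber of a cocompact covering $p\colon M\to M_0$. Then there is a constant $C$ such that, for every $\alpha>0$, there is an $\alpha$-discretization $(X,\mu)$ with $\|\mu\|_\alpha\le e^{C\alpha}$, where $X\supseteq X_0$ is a union of at most $1+C\alpha^{m-1}$ fibers of $p$. If $M_0=\Gamma\backslash M$, then $\mu$ can be chosen to be $\Gamma$-equivariant.
\end{theo}

In particular, an $L$-harmonic function $f=O(e^{\alpha|x|})$ is non-negative, bounded, or of polynomial growth as soon as it has the respective property on these fibers.

\subsection{Optimality}
The exponent $m-1$ in Theorems \ref{thmA} and \ref{thmB} cannot be lowered in any dimension.

\begin{theo}\label{thmC}
For every $C>0$, there is an $r>0$ with the following property. If $\alpha\ge1$ and $(X,\mu)$ is an $\alpha$-discretization of $(\R^m,\Delta)$ with $\|\mu\|_\alpha\le e^{C\alpha}$, then every ball of radius $r$ contains at least $\alpha^{m-1}/(m-1)!$ points of $X$.
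\end{theo}

For $m\ne3$, there are coverings for which the order $\alpha^{m-1}$ is already needed for the injectivity of \eqref{iso}, whatever the measures are.

\begin{theo}\label{thmD}
For $m=2$ and for every $m\ge4$, there are a closed Riemannian manifold of dimension $m$, with universal covering space $M$, and a constant $c>0$ such that the following holds. If $\alpha\ge1$ and $X\subseteq M$ is a union of at most $c\alpha^{m-1}$ fibers, then some non-zero harmonic function $f=O(e^{\alpha|x|})$ on $M$ vanishes on $X$.
\end{theo}

For $m=3$, we do not know whether the order $\alpha^2$ in Theorem \ref{thmB} can be lowered if one gives up the bound $e^{C\alpha}$ on the moments.

\subsection{Structure of the article}
Section \ref{secker} contains an algebraic form of the LS-construction, which settles small rates. In Section \ref{secfin}, we build a Markov kernel $S$ of finite range whose fixed functions are precisely the $L$-harmonic ones, regardless of their growth. In Section \ref{secapp}, we factor $S$ by Markov kernels through a set of density $O(n^{m-1})$, up to an error $e^{-n}$. This leads to a discretization by signed measures, whose negative parts are removed in Section \ref{secdis}. The last two sections treat coverings and the lower bounds.

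\tableofcontents

\section{Kernels and the Lyons-Sullivan discretization}\label{secker}

In Sections \ref{secker}--\ref{secdis}, $(M,L)$ has bounded geometry, $X_0$ is a net, and $\rho\ge1$ is an upper bound of $d(\cdot,X_0)$. Furthermore, $\Gamma$ is a group which acts properly discontinuously on $M$, preserves $L$ and $X_0$, and is either trivial or cocompact. Invariance and equivariance refer to $\Gamma$. Unless stated otherwise, $c$ and $C$ denote positive constants which depend only on these data and may change from line to line.

\subsection{Kernels and exit measures}
A \emph{kernel} $K$ from a subset of $M$ to another one is a Borel family of finite signed measures $\delta_yK$ on the second set, indexed by the points $y$ of the first. We write $Kf$ and $\lambda K$ for its action on functions and measures, and $K^-$ for its negative part. It is \emph{Markov} if the $\delta_yK$ are probability measures and has \emph{range at most $r$} if $\delta_yK$ is carried by $\bar B(y,r)$. The norms
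\begin{align*}
 \|K\|_\beta=\sup_y\int e^{\beta d(y,z)}\,|\delta_yK|(dz),\qquad\beta\ge0,
\end{align*}
are submultiplicative. By \eqref{submul}, a kernel with $\|K\|_\beta<\infty$ preserves $a$-boundedness if $a$ has rate at most $\beta$.

Let $(Z_t)$ be the $L$-diffusion. For $U\subseteq M$ open, let $\tau_U=\inf\{t\ge0\mid Z_t\notin U\}$ and, if this time is almost surely finite, $H_Uf(y)=\E_yf(Z_{\tau_U})$. Then $H_Uf=f$ outside $U$, and $H_Uf$ is $L$-harmonic in $U$ whenever $H_U|f|$ is locally bounded. The strong Markov property gives $H_UH_V=H_V$ for $U\subseteq V$.

We use the following standard local estimates, which are uniform by bounded geometry; see \cite{GT} for the elliptic theory.
\begin{enumerate}[label=(E\arabic*)]
\item\label{e1} For $r>0$, there is a Harnack constant $\Theta=\Theta(r)>1$ such that $\delta_zH_{B(x,2r)}\le\Theta\,\delta_yH_{B(x,2r)}$ for all $y,z\in\bar B(x,r)$.
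\item\label{e2} For $r>0$, $\E_y\tau_{B(y,r)}$ lies between positive constants independent of $y$.
\item\label{e3} For $r>0$ and $d(x,y)\le\rho$, the diffusion starting at $y$ hits $\bar B(x,r)$ before leaving $B(y,2\rho)$ with probability at least $c(r)>0$.
\item\label{e4} If $v\ge0$ is continuous and $L$-subharmonic on $B(y,r)$, $r\le1$, then $v(y)^2\le Cr^{-m}\int_{B(y,r)}v^2$.
\end{enumerate}

\subsection{Approximate factorizations}
Let $\beta>0$ and $X\subseteq M$ be locally finite. Consider kernels $S$ from $M$ to $M$, $R$ from $X$ to $M$, and $J$ from $M$ to $X$, all of finite $\beta$-norm, such that
\begin{enumerate}[label=(K\arabic*)]
\item\label{k1} a Borel function $f=O(e^{\beta|x|})$ is $L$-harmonic if and only if $Sf=f$, and then $Rf=f|_X$;
\item\label{k2} the kernel $E=S-JR$ satisfies $\|E\|_\beta<1$.
\end{enumerate}
Then we obtain kernels of finite $\beta$-norm,
\begin{align}\label{WQ}
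 W=\sum_{j\ge0}E^jJ\quad\text{and}\quad Q=RW.
\end{align}

\begin{lem}\label{lemalg}
We have $(I-S)W=J(I-Q)$. If $a$ has rate at most $\beta$, then restriction is an isomorphism from $\H_a(M,L)$ onto the space of $a$-bounded functions $h$ on $X$ with $Qh=h$, and its inverse is $W$.
\end{lem}

\begin{proof}
The identity is a restatement of $(I-E)W=J$. If $f\in\H_a(M,L)$, then $(I-E)f=JRf$. Hence $f=W(f|_X)$, and applying $R$ gives $f|_X=Q(f|_X)$. Conversely, if $h$ is $a$-bounded with $Qh=h$, then $f=Wh$ is $a$-bounded with $Sf=f$. Hence $f$ is $L$-harmonic and $f|_X=Rf=Qh=h$.
\end{proof}

\subsection{Small rates}
The next proof is the LS-construction of \cite{LS,BL,BP1} in the above language. For cocompact coverings, the result is that of \cite{BP2}.

\begin{prop}\label{propsmall}
There are $\alpha_0>0$ and an equivariant family $\mu$ such that, for all $0<\alpha\le\alpha_0$, $(X_0,\mu)$ is an $\alpha$-discretization with $\|\mu\|_\alpha\le e^{C\alpha}$.
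\end{prop}

\begin{proof}
Choose $r>0$ such that the balls $\bar B(x,2r)$, $x\in X_0$, are disjoint. Let $F$ be the union of the $\bar B(x,r)$ and $V$ that of the $B(x,2r)$. By \ref{e3} and the strong Markov property, the diffusion hits $F$ almost surely, and its maximal distance from the starting point up to that time has a uniform exponential tail. Hence $S=H_{M\setminus F}H_V$ satisfies $\|S\|_\beta\to1$ as $\beta\to0$. For small $\beta$, optional stopping and dominated convergence give $Sf=f$ for all $L$-harmonic $f=O(e^{\beta|x|})$.

Conversely, let $Sf=f$ and set $g=H_Vf$, so that $f=H_{M\setminus F}g$. Then $f=g$ outside $V\setminus F$, and both functions are fixed by $H_{V\setminus F}$. Thus $f=g$ everywhere, and $f$ is $L$-harmonic on $V$ and on $M\setminus F$.

Now let $\delta_xR=\delta_xH_V$, and let $\delta_yJ$ give the mass $\Theta^{-1}\delta_yH_{M\setminus F}(\bar B(x,r))$ to $x\in X_0$. By \ref{e1}, we have $0\le E\le S$, and $E1=1-\Theta^{-1}$. Therefore $\|E\|_\beta\le\|S\|_\beta-\Theta^{-1}$, and \ref{k1} and \ref{k2} hold for some $\beta=\alpha_0>0$. The kernels $W$ and $Q$ are non-negative, and they fix the constants by Lemma \ref{lemalg}. Set $\mu_y=\delta_yQ$ for $y\in X_0$ and $\mu_y=\delta_yW$ otherwise. The claim follows from Lemma \ref{lemalg} and Jensen's inequality, $\|\mu\|_\alpha\le\|\mu\|_{\alpha_0}^{\alpha/\alpha_0}$.
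\end{proof}

\section{A Markov kernel of finite range}\label{secfin}

The rate $\alpha_0$ is limited by the long excursions of the diffusion in $M\setminus F$. To avoid them, we use a nested form of the alternating method of Schwarz in which all domains are bounded.

\subsection{A filtration of the manifold}
For a ball $B$, let $tB$ be the concentric ball with $t$ times its radius. We fix invariant families $\B_1,\dots,\B_k$ of open balls, with radii smaller than $1/2$ and than half the injectivity radius, such that
\begin{itemize}
\item the balls of each family have the same radius and disjoint closures;
\item the balls $\frac14B$, $B\in\B_1\cup\dots\cup\B_k$, cover $M$.
\end{itemize}
If $\Gamma$ is trivial, take the balls of a small radius $r$ about a maximal $r/4$-separated set and color the intersection graph of their closures, which has bounded degree. If $\Gamma$ is cocompact, the distinct translates of a sufficiently small ball about any given point have disjoint closures, and we take each $\B_i$ to be one such orbit. In both cases, a unit ball meets a bounded number of our balls.

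\begin{lem}\label{lempsi}
There are smooth invariant functions $-1=\psi_0\le\psi_1\le\dots\le\psi_k$ with bounded derivatives of all orders such that $\psi_k\ge0$, $\psi_i=\psi_{i-1}$ outside $\bigcup_{B\in\B_i}\frac12B$, and $|\psi_i|+|d\psi_i|\ge c$.
\end{lem}

\begin{proof}
Suppose that $\psi_{i-1}$ is given. By normal coordinates, identify the closures of all $B\in\B_i$ with one Euclidean ball $\bar B$. Let $\chi\ge0$ be a smooth radial function which is supported in $\frac12B$ and equal to $1$ on $\frac14B$. The restrictions of $\psi_{i-1}$ have compact closure $\mathcal K$ in $C^\infty(\bar B)$, and $|\psi|+|d\psi|>0$ for all $\psi\in\mathcal K$. By Sard's theorem, $-\psi/\chi$ has a regular value $t\in[2,3]$ on $\{\chi>0\}$. Since $d\chi=0$ wherever $\chi=0$, the function $|\psi+t\chi|+|d(\psi+t\chi)|$ has a positive minimum on $\bar B$. With the same $t$, half of this bound holds on a neighborhood of $\psi$, and finitely many such neighborhoods cover $\mathcal K$. We set $\psi_i=\psi_{i-1}+t\chi$ on each $B\in\B_i$, with $t$ chosen accordingly and constant along $\Gamma$-orbits.
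\end{proof}

We obtain closed sets $F_i=\{\psi_i\ge0\}$ with uniformly smooth boundaries,
\begin{align*}
 \emptyset=F_0\subseteq F_1\subseteq\dots\subseteq F_k=M,
\end{align*}
and set
\begin{align*}
 A_i=F_i\setminus F_{i-1}\subseteq\bigcup_{B\in\B_i}\tfrac12B,
 \qquad U_i=\bigcup_{B\in\B_i}B\setminus F_{i-1}.
\end{align*}

\subsection{The kernel and its fixed functions}
By recursion over $i=1,\dots,k$, define
\begin{align}\label{defS}
 S_i\vf=H_{U_i}\bigl(1_{M\setminus F_{i-1}}\vf+1_{F_{i-1}}S\vf\bigr),
 \qquad S\vf=S_i\vf\quad\text{on $A_i$.}
\end{align}
We also write $S_0=S$. By induction, these are equivariant Markov kernels of range at most $k$ which fix all $L$-harmonic functions. Note that $S_i\vf=S\vf$ on $F_i$.

\begin{prop}\label{propexact}
For every $\ell>0$, there is a constant $C=C(\ell)$ such that
\begin{align}\label{exact}
 |f-H_Uf|(y)+|f-S_if|(y)\le C\sup_{B(y,C)}|f-Sf|
\end{align}
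for all locally bounded Borel functions $f$, all $y\in M$, all open $U\subseteq B(y,\ell)$, and all $i$. In particular, $Sf=f$ if and only if $f$ is $L$-harmonic.
\end{prop}

\begin{proof}
Call an expression \emph{controlled} if, at each $y$, it is bounded by the right hand side of \eqref{exact}, with $C$ depending at most on $\ell$. Define $Tf=H_{U_i}f$ on $A_i$. By \eqref{defS},
\begin{align}\label{SH}
 S_if-H_{U_i}f=H_{U_i}\bigl(1_{F_{i-1}}(Sf-f)\bigr)
\end{align}
is controlled, and hence so is $f-Tf$. We show by downward induction on $i$ that $f-H_Uf$ is controlled if $U\cap F_i=\emptyset$. For $i=k$, the set $U$ is empty. Let now $i<k$ and assume the claim for all $j>i$.

We first show that $f-H_{U_j}f$ is controlled for $j>i$. This function vanishes outside $U_j$ and equals $f-Tf$ on $A_j$. On $B\in\B_j$, we set $U'=B\setminus F_j\subseteq U_j$ and write
\begin{align*}
 f-H_{U_j}f=(f-H_{U'}f)+H_{U'}(f-H_{U_j}f).
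\end{align*}
The first term is controlled by induction. The second is controlled since $\bar B\setminus U'$ is contained in $A_j\cup(M\setminus U_j)$.

Let now $U\cap F_i=\emptyset$. We may assume that $y\in U$. Start the diffusion at $y$, set $t_0=0$, and let $t_{l+1}$ be the first exit time after $t_l$ from $U_j$, where $j$ is the index with $Z_{t_l}\in A_j$. Then $(Z_{t_l})$ is a Markov chain with kernel $T$. Let $\nu$ be the number of $l\ge0$ with $t_l<\tau_U$.

Each step of the chain either lowers the index $j$ or leads from some $\frac12B$ to $\partial B$. Among any $k$ consecutive steps, at least one is of the second kind. Hence, for a fixed $0<r<1$, the diffusion leaves $B(Z_{t_{lk}},r)$ during $[t_{lk},t_{(l+1)k}]$. If $\nu>lk$, then this ball lies in $B(y,\ell+1)$. The strong Markov property and \ref{e2} give
\begin{align*}
 c\sum_{l\ge0}\mathbb P_y[\nu>lk]\le\E_y\tau_{B(y,\ell+1)},
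\end{align*}
and therefore $\E_y\nu\le C(\ell)$.

Let $\iota$ be the index with $Z_{t_{\nu-1}}\in A_\iota$. Then $\iota>i$, since this point lies in $U$. Moreover, $\iota$ is known at time $\tau_U$, and $t_\nu$ is the first time $t\ge\tau_U$ with $Z_t\notin U_\iota$. Computing $\E_yf(Z_{t_\nu})$ once by telescoping and once by conditioning at $\tau_U$, we get
\begin{align*}
 (f-H_Uf)(y)=\E_y\sum_{l<\nu}(f-Tf)(Z_{t_l})-\E_y(f-H_{U_\iota}f)(Z_{\tau_U}).
\end{align*}
Both terms are controlled, which completes the induction. Along the way, we have shown that all $f-H_{U_j}f$ are controlled. By \eqref{SH}, so are all $f-S_jf$.
\end{proof}

\section{Approximation by point evaluations}\label{secapp}

The aim of this section is the following approximate factorization of $S$.

\begin{prop}\label{propfac}
For every $n\ge1$, there are an invariant set $X\supseteq X_0$ with at most $Cn^{m-1}$ points in each unit ball and equivariant Markov kernels $R$ from $X$ to $M$ and $J$ from $M$ to $X$, both of range at most $k$, such that
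\begin{align*}
 \|S-JR\|_0\le e^{-n}.
\end{align*}
Moreover, for each $x\in X$, we have $\delta_xR=\delta_xS_i$ for some $0\le i\le k$.
\end{prop}

\subsection{Finite-dimensional approximation}
The rate in the following lemma is not new. For interior restrictions of solutions of symmetric divergence form equations, it is \cite[Theorem 1]{HMP}. We need a variant with drift and boundary conditions, which we derive from the trace estimate of Li \cite{Li}; compare also \cite{CM}.

\begin{lem}\label{lemwidth}
For $n\ge1$ and $B\in\B_i$, there is a space of bounded Borel functions on $\frac34B$, of dimension at most $Cn^{m-1}$, which approximates every $S_i\vf$ with $|\vf|\le1$ uniformly on $\frac34B$ up to $e^{-n}$.
\end{lem}

\begin{proof}
It suffices to achieve an error $Ce^{-n}$. We argue by induction on $i$ and treat the two terms in \eqref{defS} separately. The set $\bar B\cap F_{i-1}$ is the disjoint union of boundedly many pieces $\bar B\cap A_j\cap\frac12B'$ with $j<i$ and $B'\in\B_j$, and on these we have $S\vf=S_j\vf$. Applying $H_{U_i}$ to the direct sum of the corresponding spaces, we obtain a space as required for the second term.

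The first term, $v=H_{U_i}(1_{M\setminus F_{i-1}}\vf)$, is $L$-harmonic on $B\setminus F_{i-1}$ and vanishes on $B\cap F_{i-1}$. It is continuous on $B$ since $\partial F_{i-1}$ is smooth. Hence $|v|$ is $L$-subharmonic on $B$. As $\vf$ runs through all bounded Borel functions, the $v$ form a linear space. The inequality in \ref{e4} extends to its closure $\mathcal W$ in $L^2(B)$, whose elements are therefore continuous.

Write $B=B(x,r)$ and $q_t(v)=\int_{B(x,t)}v^2$. Let $l\ge1$ be an integer and $\V\subseteq\mathcal W$ a subspace of finite dimension $N\ge1$ on which $q_{7r/8}\ge e^{-l}q_r$. On $\V$, the determinant of $q_{7r/8}$ with respect to $q_r$ is at least $e^{-lN}$. Divide $[7r/8,r]$ into $l$ intervals of equal length. For one of them, say $[s,t]$, the determinant of $q_s$ with respect to $q_t$ is at least $e^{-N}$, and so the trace is at least $N/e$. For a $q_t$-orthonormal basis $(v_j)$ of $\V$ and $y\in B(x,t)$, we have
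\begin{align*}
 \sum_jv_j(y)^2=\max\{v(y)^2\mid v\in\V,\ q_t(v)=1\}\le C(t-d(x,y))^{-m},
\end{align*}
by \ref{e4}. Integration over $B(x,s)$ yields $N/e\le C(t-s)^{1-m}\le Cl^{m-1}$.

Consider now the self-adjoint operator on $\mathcal W$ defined by $q_{7r/8}$. By the above, its spectral subspace for $[e^{-l},1]$ has dimension at most $Cl^{m-1}$. If $|\vf|\le1$ and $v'$ is the projection of $v$ to this subspace, then $q_{7r/8}(v-v')\le Ce^{-l}$. By \ref{e4}, $|v-v'|\le Ce^{-l/2}$ on $\frac34B$. We choose $l=\lceil2n\rceil$.
\end{proof}

\subsection{Testing positivity at few points}
To make $J$ non-negative, we need to detect the positivity of functions from an $N$-dimensional space at $O(N)$ points. We start with a statement in the spirit of the quantitative Steinitz theorem of \cite{BKP}. Its proof uses Richter's theorem \cite{Ri}: on an $N$-dimensional space of integrable functions, integration against a finite non-negative measure is a non-negative combination of at most $N$ point evaluations.

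\begin{lem}\label{lemst}
Let $(\Omega,\omega)$ be a probability space and $\V$ a space of bounded measurable functions on $\Omega$ of dimension at most $N$. Then there is a set $P\subseteq\Omega$ of at most $2N$ points such that $\omega(|u|)\le2N^2\omega(u)$ for all $u\in\V$ with $u\ge0$ on $P$.
\end{lem}

\begin{proof}
After deleting a null set and decreasing $N$, we may assume that $\V$ is a subspace of $L^1(\omega)$ of dimension $N\ge1$. Let $e_1,\dots,e_N$ be an Auerbach basis of $\V$, so that the $e_j$ and the dual functionals have norm one. Then $w=\sum|e_j|$ satisfies $\omega(w)=N$ and $|u|\le\omega(|u|)w$ for $u\in\V$. Choose $z_1,\dots,z_N$ in $\{w>0\}$ such that $|\det(e_j(z_l)/w(z_l))|$ is at least half of its supremum. By Cramer's rule,
\begin{align}\label{cramer}
 |u|\le2w\sum_l|u(z_l)|/w(z_l)\quad\text{for all $u\in\V$.}
\end{align}
The functional $\lambda(u)=\sum_lu(z_l)/w(z_l)$ has norm at most $N$. By Hahn--Banach, $\lambda(u)=\omega(gu)$ on $\V$ with $|g|\le N$. Let $P$ consist of the $z_l$ and of the points given by Richter's theorem for the measure $(N-g)\omega$. If $u\ge0$ on $P$, then $\lambda(u)\le N\omega(u)$, and \eqref{cramer} gives $\omega(|u|)\le2N\lambda(u)$.
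\end{proof}

Let $B\in\B_i$. A chart which identifies a subset of $\frac34B$ with the ball of radius $7$ about $0\in\R^m$ is \emph{adapted} if $F_{i-1}$ corresponds to the empty set or to $\{x_m\le0\}$. In such a chart, $G_t$ denotes the part of the open ball of radius $t$ about $0$ outside $F_{i-1}$. By Lemma \ref{lempsi} and the implicit function theorem, $A_i\cap B$ is covered by the sets $G_1$ of a bounded number of adapted charts in which $L$ is uniformly elliptic and its coefficients and their derivatives are uniformly bounded. We use only these charts. For each of the two types of chart, we fix domains $D'$ and $D$ with smooth boundary such that
\begin{align*}
 G_2\subseteq D'\subseteq G_3\quad\text{and}\quad G_5\subseteq D\subseteq G_6,
\end{align*}
and a point $o\in G_1$. The Poisson kernel of $L$ in $D$, with respect to area, satisfies the classical bounds
\begin{align}\label{poisson}
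 c\operatorname{dist}(y,\partial D)\le p_D(y,z)\le C\operatorname{dist}(y,\partial D)\,|y-z|^{-m},
\end{align}
and likewise for $D'$; see for instance \cite{An}. Here and in the next proof, distances are Euclidean.

\begin{lem}\label{lempos}
Let $\V$ be a space of dimension $N\ge1$ of bounded Borel functions $u$ on $\bar D$ with $u=H_Du$. Then there is a set $P\subseteq\bar D$ of at most $CN$ points such that every $u\in\V$ which is non-negative on $P\cup(\bar D\cap F_{i-1})$ is non-negative on $G_1$.
\end{lem}

\begin{proof}
Let $l=\lceil C_0N^{1/m}\rceil$ and $\ve=1/(4l)$, where $C_0$ is chosen below. Let $P$ be the union of an $\ve$-dense subset of $G_4$ with at most $Cl^m$ points and the set from Lemma \ref{lemst} for $\omega=\delta_oH_D$. Let $u$ be as in the statement and $s(t)=\sup_{G_t}u^-$. By Lemma \ref{lemst}, $\omega(|u|)\le2N^2u(o)$; in particular $u(o)\ge0$. On $\partial D$, $u^-$ vanishes on $F_{i-1}$, and the remaining points have distance at least $1$ from $G_4$. Hence \eqref{poisson} gives
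\begin{align*}
 s(4)\le C\omega(|u|)\le CN^2u(o).
\end{align*}

Next let $0<t\le4-4\ve$, $y\in G_t$, and $s=s(t+4\ve)$. Suppose first that the ball of radius $2\ve$ about $y$ misses $F_{i-1}$. On this ball, $u+s$ is non-negative and $L$-harmonic, and it is at least $s$ at a point of $P$ within distance $\ve$ of $y$. The Harnack inequality gives $u(y)+s\ge cs$. If the ball meets the half-space $F_{i-1}$, then the diffusion starting at $y$ hits $F_{i-1}$ before leaving the ball of radius $4\ve$ with probability at least $c$, and again $u(y)\ge-(1-c)s$. Thus $s(t)\le(1-c)s(t+4\ve)$, and $l$ steps yield
\begin{align}\label{s3}
 s(3)\le C(1-c)^lN^2u(o).
\end{align}

Finally, let $y\in G_1$ and write $u(y)=H_{D'}u^+(y)-H_{D'}u^-(y)$. We have $H_{D'}u^+(o)\ge u(o)$. On $\partial D'$, $u^-$ is at most $s(3)$ and vanishes at all points of distance less than $1$ from $y$. By \eqref{poisson} for $D'$,
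\begin{align*}
 u(y)\ge\operatorname{dist}(y,\partial D')\bigl(c\,u(o)-Cs(3)\bigr).
\end{align*}
The constants here and in \eqref{s3} do not depend on $C_0$. For $C_0$ large, the right hand side is therefore non-negative, for all $N\ge1$ simultaneously.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propfac}]
Let $\eta=e^{-n}/(4k)$ and $B\in\B_i$. We claim that there is a set $P_B\subseteq B\setminus F_{i-1}$ of at most $Cn^{m-1}$ points such that, for all $|\vf|\le1$ and $t\in\R$,
\begin{align}\label{minpr}
 S_i\vf\ge t\text{ on }P_B\cup(B\cap F_{i-1})
 \quad\Longrightarrow\quad S\vf\ge t-3\eta\text{ on }A_i\cap B.
\end{align}
Indeed, Lemma \ref{lemwidth} gives a space of dimension at most $Cn^{m-1}$ which approximates the $S_i\vf$ up to $\eta$. In each of our charts, let $\V$ be spanned by its image under $H_D$ and the constants. Since $H_DS_i\vf=S_i\vf$, there is a $u\in\V$ with $|u-S_i\vf|\le\eta$ on $\bar D$. Let $P_B$ be the union of the sets $P\setminus F_{i-1}$ from Lemma \ref{lempos}. Applying that lemma to $u-t+\eta$, we obtain \eqref{minpr}, even with $2\eta$ in place of $3\eta$.

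The $S_i\vf$ with $|\vf|\le1$ are equicontinuous on $U_i$. Hence we may move the points of $P_B$ slightly and retain \eqref{minpr}. If $\Gamma$ is trivial, let $X_i$ be the union of the $P_B$, $B\in\B_i$. Otherwise let $X_i=\Gamma P_B$ for one $B\in\B_i$. Moving points successively for $i=1,\dots,k$, we arrange that $X_0,X_1,\dots,X_k$ are disjoint. Let $X$ be their union, and set $\delta_xR=\delta_xS_i$ for $x\in X_i$.

Our balls have diameter at most $1$. By \eqref{minpr} and induction on $i$, if $y\in F_i$ and $R\vf\ge t$ on $X\cap\bar B(y,i)$, then $S\vf(y)\ge t-3i\eta$. Since $t$ is arbitrary, $X\cap\bar B(y,k)$ is non-empty and
\begin{align*}
 \min_{x\in X\cap\bar B(y,k)}R\vf(x)-S\vf(y)\le3k\eta\quad\text{for all $y\in M$ and $|\vf|\le1$.}
\end{align*}
Apply the separation theorem in $L^1$ of a finite measure dominating $\delta_yS$ and these $\delta_xR$. It shows that the total variation distance from $\delta_yS$ to the convex hull of the $\delta_xR$ is at most $3k\eta$. Enumerate the finitely supported probability measures on $X$ with rational weights, and let $\delta_yJ$ be the first one, $\lambda$, which is carried by $\bar B(y,k)$ and satisfies $\|\delta_yS-\lambda R\|\le4k\eta=e^{-n}$. This choice is Borel in $y$.

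If $\Gamma$ is cocompact, choose $\chi\in C_c(M)$ with $\chi\ge0$ and $\sum_\gamma\chi(\gamma y)=1$, and replace $\delta_yJ$ by $\sum_\gamma\chi(\gamma y)\gamma^{-1}_*(\delta_{\gamma y}J)$. The new kernel is equivariant and satisfies the same bounds.
\end{proof}

\section{Discretizations for arbitrary rates}\label{secdis}

We now prove the following equivariant version of Theorem \ref{thmA}.

\begin{thm}\label{thmeq}
The assertion of Theorem \ref{thmA} holds with $X$ invariant and $\mu$ equivariant.
\end{thm}

Let $\Theta=\Theta(3\rho)$ be as in \ref{e1}. For $d(y,z)\le3\rho$, we have the non-negative measure
\begin{align*}
 \kappa_{y,z}=(\Theta\delta_y-\delta_z)H_{B(z,6\rho)}
\end{align*}
of mass $\Theta-1$. By Proposition \ref{propsmall}, we may assume that $\alpha>\alpha_0$. Then
\begin{align*}
 \beta=\max\{\alpha,\ln(4\Theta)\}
\end{align*}
satisfies $1\le\beta\le C\alpha$. We apply Proposition \ref{propfac} with $n=C_1\beta$, where the constant $C_1$ is sufficiently large. The constants $C$ in the estimates below do not depend on $C_1$.

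Property \ref{k1} holds by Proposition \ref{propexact}, and \ref{k2} holds since $\|E\|_\beta\le e^{2k\beta-n}\le1/2$. Thus Lemma \ref{lemalg} applies. Since $J$ and $RJ$ are non-negative, \eqref{WQ} gives
\begin{align}\label{norms}
 \|W\|_\beta,\ \|Q\|_\beta\le e^{C\beta}
 \quad\text{and}\quad
 \|W^-\|_\beta,\ \|Q^-\|_\beta\le e^{C\beta-n}.
\end{align}
It remains to remove the negative parts without creating new harmonic functions. For $x\in X$, a signed measure $\lambda$ on $X$, and a function $h=O(e^{\beta|\cdot|})$ on $X$, set
\begin{align*}
 |\lambda|_x=\sum_{z\in X}|\lambda(z)|e^{\beta d(x,z)},\qquad
 h^*(y)=\sup_{z\in X}e^{-\beta d(y,z)}|h-Qh|(z).
\end{align*}
Then $h^*$ is finite on $M$ and $h^*(z)\le e^{\beta d(y,z)}h^*(y)$.

\begin{lem}\label{lemcor}
For every $x\in X$ and every measure $\lambda\ge0$ on $X$ with $|\lambda|_x<\infty$, there is a signed measure $\sigma$ on $X$ such that
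\begin{enumerate}
\item\label{c1} $\sigma\ge\lambda-2\Theta|\lambda|_x\delta_x$;
\item\label{c2} $|\sigma|_x\le e^{C\beta}|\lambda|_x$;
\item\label{c3} $|\sigma(h)|\le e^{C\beta}|\lambda|_x\,h^*(x)$ for all $h=O(e^{\beta|\cdot|})$.
\end{enumerate}
\end{lem}

\begin{proof}
For $z\in X$, set $z'=x$ if $d(x,z)\le3\rho$. Otherwise, move the distance $2\rho$ from $z$ along a shortest geodesic to $x$, and let $z'\in X$ be within distance $\rho$ of the point reached. Then $d(z,z')\le3\rho$, and either $z'=x$ or $d(x,z')\le d(x,z)-1$. Set
\begin{align*}
 \zeta_z=\delta_z-\Theta\delta_{z'}+\kappa_{z',z}W.
\end{align*}
We claim that
\begin{align}\label{zeta}
 |\zeta_z|_z\le e^{C\beta}\quad\text{and}\quad|\zeta_z(h)|\le e^{C\beta}h^*(z).
\end{align}
The first bound follows from \eqref{norms}. For the second, let $f=Wh$ and $U=B(z,6\rho)$. Then
\begin{align*}
 \zeta_z(h)=(h-H_Uf)(z)-\Theta(h-H_Uf)(z'),
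\end{align*}
and, on $X$,
\begin{align*}
 h-H_Uf=(h-Qh)+(Rf-f)+(f-H_Uf).
\end{align*}
Lemma \ref{lemalg} gives $|f-Sf|=|J(h-Qh)|\le e^{k\beta}h^*$. By Proposition \ref{propexact}, each of the three terms is therefore at most $e^{C\beta}h^*(z)$ in absolute value, at $z$ and at $z'$. This proves \eqref{zeta}.

Define a non-negative kernel $K$ on $X$ by
\begin{align*}
 \delta_zK=\kappa_{z',z}W^-+\Theta1_{\{z'\ne x\}}\delta_{z'}.
\end{align*}
Then $\zeta_z\ge\delta_z-\delta_zK-\Theta\delta_x$. By \eqref{norms} and the choices of $\beta$ and $n$,
\begin{align*}
 |\delta_zK|_x\le\bigl(\Theta e^{6\rho\beta}\|W^-\|_\beta+\Theta e^{-\beta}\bigr)e^{\beta d(x,z)}\le\tfrac12|\delta_z|_x.
\end{align*}
Hence $\lambda'=\sum_{j\ge0}\lambda K^j$ satisfies $|\lambda'|_x\le2|\lambda|_x$ and $\lambda'-\lambda'K=\lambda$. It follows that $\sigma=\sum_z\lambda'(z)\zeta_z$ satisfies \eqref{c1}. Properties \eqref{c2} and \eqref{c3} follow from \eqref{zeta}.
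\end{proof}

\begin{proof}[Proof of Theorem \ref{thmeq}]
For $x\in X$, let $\sigma_x$ be given by Lemma \ref{lemcor} for $\lambda=\delta_xQ^-$. The conditions of the lemma are convex in $\sigma$ and compatible with $\Gamma$. Averaging over the finite isotropy groups and translating along orbits, we may thus assume that $\sigma_x$ is equivariant. Set
\begin{align*}
 \mu_x=\tfrac12(\delta_x+\delta_xQ+\sigma_x).
\end{align*}
By \eqref{norms}, $|\lambda|_x\le e^{C\beta-n}$. For $C_1$ large, we obtain $\mu_x\ge0$, $|\mu_x|_x\le e^{C\beta}$, and
\begin{align}\label{half}
 |\sigma_x(h)|\le\tfrac12h^*(x).
\end{align}
If $Qh=h$, then $h^*=0$ and hence $\mu_x(h)=h(x)$. The case $h=1$ shows that $\mu_x$ is a probability measure. Conversely, let $h=O(e^{\beta|\cdot|})$ be $\mu$-harmonic. Then $(h-Qh)(x)=\sigma_x(h)$ for all $x\in X$, and \eqref{half} yields
\begin{align*}
 h^*(y)\le\tfrac12\sup_{x\in X}e^{-\beta d(x,y)}h^*(x)\le\tfrac12h^*(y).
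\end{align*}
Thus $Qh=h$. By Lemma \ref{lemalg}, \eqref{iso} is an isomorphism for all $a$ of rate at most $\beta$.

For $y\notin X$, choose $x\in X$ with $d(x,y)\le\rho$. Let $\sigma$ be given by Lemma \ref{lemcor} for $\lambda=\kappa_{y,x}W^-$, and set
\begin{align*}
 \mu_y=\Theta^{-1}(\delta_x+\kappa_{y,x}W+\sigma).
\end{align*}
As before, $\mu_y\ge0$ and $|\mu_y|_x\le e^{C\beta}$. If $f=O(e^{\beta|\cdot|})$ is $L$-harmonic and $h=f|_X$, then $Wh=f$ and $\sigma(h)=0$. Therefore
\begin{align*}
 \mu_y(h)=\Theta^{-1}\bigl(f(x)+\Theta f(y)-f(x)\bigr)=f(y).
\end{align*}
In particular, $\mu_y$ is a probability measure. This reproducing property and the bound on the $\beta$-moment about $y$ persist if we make $\mu_y$ equivariant as above. Hence $(X,\mu)$ is a $\beta$-discretization with $\|\mu\|_\beta\le e^{C\beta}$. Since $\alpha\le\beta\le C\alpha$ and $n=C_1\beta$, it has all the asserted properties.
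\end{proof}

\section{Cocompact coverings}

We descend from group actions to coverings in the same way as \cite[Section 4]{BP2}.

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose first that $M_0=\Gamma\backslash M$. Then $(M,L)$ has bounded geometry, and the orbit $X_0$ is a net. A fixed finite union of unit balls meets all orbits. Hence the set $X\setminus X_0$ from Theorem \ref{thmeq} consists of at most $C\alpha^{m-1}$ orbits.

In general, let $\pi\colon\tilde M\to M$ be the universal covering. Then $M_0=\Gamma\backslash\tilde M$ and $M=\Gamma'\backslash\tilde M$, where $\Gamma'\subseteq\Gamma$. Let $(\tilde X,\tilde\mu)$ be the $\Gamma$-equivariant $\alpha$-discretization just obtained for the orbit $\pi^{-1}(X_0)$. Set $X=\pi(\tilde X)$ and $\mu_{\pi(y)}=\pi_*\tilde\mu_y$. This is well defined by equivariance, and $\|\mu\|_\alpha\le\|\tilde\mu\|_\alpha$ since $\pi$ is $1$-Lipschitz.

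With compatible origins, $|x|$ is the minimum of $|y|$ over $y\in\pi^{-1}(x)$. Hence a function on $M$ or $X$ is $a$-bounded if and only if its lift is. Lifting therefore identifies $\H_a(M,L)$ and $\H_a(X,\mu)$ with the $\Gamma'$-invariant elements of the corresponding spaces on $\tilde M$ and $\tilde X$. Restriction to $\tilde X$ and its inverse are equivariant, so they preserve these elements.
\end{proof}

\section{Lower bounds}

\begin{proof}[Proof of Theorem \ref{thmC}]
Choose $r\ge1$ such that $2t\le e^{t-C-2}$ for all $t\ge r$. It suffices to consider the ball $B(0,r)$. The harmonic polynomials of degree at most $n=\lfloor\alpha\rfloor$ form a space of dimension at least $\binom{n+m-1}{m-1}\ge\alpha^{m-1}/(m-1)!$. If $X\cap B(0,r)$ has fewer points, then such a polynomial $f\ne0$ vanishes on it. Normalize $f$ so that its maximum modulus on $\bar B(0,1)$ is $f(y)=1$. Chebyshev's inequality for polynomials, applied on lines through $0$, gives $|f(x)|\le(2|x|)^n$ for $|x|\ge1$. Hence $|f(x)|\le e^{\alpha(|x-y|-C-1)}$ for all $x\in X$. But then $1=\mu_y(f)\le e^{-\alpha}$, a contradiction.
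\end{proof}

For Theorem \ref{thmD}, we exhibit a flat bundle of small rank and holonomy growth with many harmonic sections. The tools are classical, namely the Riemann--Roch theorem and the raising operators of Maass. Eigenspaces of twisted Laplacians which come from holomorphic sections also occur in \cite{NS}. For $m=2$, the order $\alpha$ agrees with Seip's density theorems for holomorphic functions \cite{Se}.

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $\Sigma=\Gamma\backslash\mathbb H^2$ be a closed oriented hyperbolic surface of genus $g$, where $\mathbb H^2$ is the upper half-plane. Let $\mathbb S$ be a point if $m=2$, and the round sphere of dimension $m-2$ and radius $m-3$ if $m\ge4$. We consider $\Sigma\times\mathbb S$, so that $M=\mathbb H^2\times\mathbb S$.

Let $n=\lfloor\alpha\rfloor$, and write $K$ for canonical bundles. The holomorphic sections of $K^{-n}$ on the Riemann sphere form the irreducible representation $\P$ of $\mathrm{PSL}_2(\R)$ of dimension $2n+1$. By the Cartan decomposition, an element $\gamma$ acts on $\P$ with norm $O(e^{nd(z_0,\gamma z_0)})$, for any fixed $z_0\in\mathbb H^2$. Let $\mathcal E=\Gamma\backslash(\mathbb H^2\times\P)$ be the associated flat bundle over $\Sigma$. For $0\le j\le n+1$, the elements of $\P$ which vanish at $z$ to order at least $n+j$ form the fiber at $z$ of a holomorphic subbundle $\mathcal E_j$. We have $\mathcal E_{n+1}=0$, and the leading Taylor coefficient identifies $\mathcal E_j/\mathcal E_{j+1}$ with $K^j$. For an integer $0\le s<n$, the bundle $K^{-s}\otimes\mathcal E_{s+1}$ thus has a filtration with quotients $K,\dots,K^{n-s}$. By Riemann--Roch,
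\begin{align}\label{RR}
 \dim H^0(\Sigma,K^{-s}\otimes\mathcal E)\ge\sum_{j=1}^{n-s}(2j-1)(g-1)=(n-s)^2(g-1).
\end{align}

The operators
\begin{align*}
 \nabla(h\,dz^j)=\Bigl(\partial_zh+\frac{2jh}{z-\bar z}\Bigr)dz^{j+1},\qquad
 \Lambda(h\,dz^j)=4(\operatorname{Im}z)^2\,\partial_{\bar z}h\,dz^{j-1}
\end{align*}
commute with $\mathrm{PSL}_2(\R)$. Direct computation gives $\Lambda\nabla-\nabla\Lambda=-2j$ on sections of $K^j$ and $\Lambda\nabla=\Delta$ on functions. For a holomorphic section $h$ of $K^{-s}\otimes\mathcal E$, induction on $l\ge1$ yields
\begin{align*}
 \Lambda\nabla^lh=l(2s-l+1)\nabla^{l-1}h.
\end{align*}
The cases $l\le s$ show that $h\mapsto\nabla^sh$ is injective. The case $l=s+1$ shows that the $\Gamma$-equivariant map $u=\nabla^sh\colon\mathbb H^2\to\P$ satisfies $\Delta u=s(s+1)u$.

If $m\ge4$, then the spherical harmonics $\psi$ of degree $(m-3)s$ on $\mathbb S$ satisfy $\Delta\psi=-s(s+1)\psi$, by our choice of the radius. They form a space of dimension at least $c(s+1)^{m-3}$. The products $u\psi$ are $\Gamma$-equivariant harmonic maps $M\to\P$. By \eqref{RR}, the space of such maps has dimension at least
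\begin{align*}
 c\sum_{0\le s<n}(s+1)^{m-3}(n-s)^2\ge c'n^m,
\end{align*}
where $c'>0$ does not depend on $n$. If $m=2$, then \eqref{RR} with $s=0$ gives the same lower bound $c'n^m$.

An equivariant map vanishes on a fiber as soon as it vanishes at one of its points, and this amounts to $2n+1$ linear conditions. Hence, if $X$ consists of fewer than $c'n^{m-1}/3$ fibers, then some non-zero equivariant harmonic map $\Phi\colon M\to\P$ vanishes on $X$. By equivariance and cocompactness, $\Phi=O(e^{n|x|})$. The real or imaginary part of a suitable component of $\Phi$ is the desired function. Since $\alpha/2\le n\le\alpha$, the theorem follows.
\end{proof}

\end{document}
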